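\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dto}{\overset{\mathcal{D}}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the asymptotic distribution of the split likelihood ratio
statistic: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Universal inference tests a hypothesis by comparing a split likelihood ratio
with a threshold that does not depend on the model. Strieder and Drton found
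the limit law of this ratio under local alternatives. Their proof combines
several theorems of asymptotic likelihood theory, which in turn rest on
bracketing inequalities for empirical processes. We give a short proof from
first principles under the same assumptions. The remainder in the quadratic
expansion of the log-likelihood is divided by a weight and estimated in
$L^{2d}(\R^d)$, where a second moment calculation suffices. This one estimate
yields the rate and the limit behavior of both maximum likelihood estimators,
as well as the passage to local alternatives.
\end{abstract}

\tableofcontents

\section{Introduction}

The split likelihood ratio test (SLRT) of \citet{universal} keeps its level in
finite samples and in arbitrary models. The price is a loss of power, and
quantifying this loss requires the distribution of the test statistic.
\citet[Theorem~3.1]{sd} obtained its limit under local alternatives in models
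that are differentiable in quadratic mean, and they used the limit to choose the
splitting ratio. Related work treats Gaussian models \citep{dunn}, nuisance
parameters \citep{tsedavison}, mixtures \citep{shidrton}, misspecification
\citep{takatsu} and model confidence sets \citep{tse}. To our knowledge, none of
it gives another proof of the theorem under the original assumptions.

The proof in \cite{sd} imports three substantial results from \cite{vdv}:
uniform local asymptotic normality (Theorem~7.12), the $\sqrt n$-consistency of
maximum likelihood estimators, and their asymptotic linearity (Theorem~5.39). It
then applies Le Cam's first and third lemmas. The difficulty lies in the
imported results, because the log-density is only assumed to be Lipschitz in the
parameter, with a Lipschitz constant that has just two moments. In \cite{vdv}
they are derived from a bracketing maximal inequality, whose proof uses
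chaining, truncation and Bernstein's inequality. A further peeling argument
gives the rate.

The aim of this note is to prove the theorem without that theory. We divide the
centered remainder of the log-likelihood by $(1+\|t\|)^2$, where $t$ is the
local parameter, and regard the quotient as an element of $L^{2d}(\R^d)$. In
this space, second moments of independent summands add up to a constant factor.
It follows at once that the quotient tends to zero in $L^{2d}$ while its
gradient stays bounded, so it tends to zero uniformly. Because of the weight,
the resulting expansion applies directly to any consistent estimator, and no
rate has to be established beforehand. Section~\ref{sec:background} defines the
test, Section~\ref{sec:theory} contains the complete proof, and
Section~\ref{sec:cross} treats the cross-fit test.

The individual ingredients are known. We use an inequality of Morrey
\citep[Section~5.6.2]{evans} and one of Nemirovski, whose proof we take from
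\citet{dgvw}. Sobolev embeddings are an established tool for likelihood fields,
usually together with moments of order greater than $d$; see \citet{yoshida}.
The idea of treating Lipschitz processes with two moments through a type~2
inequality, such as Nemirovski's, goes back to \citet{zinn}. Expansions with a
weighted remainder, and their use to obtain rates, appear in \citet{pollard} and
\citet{andrews}. Distances to a limiting hypothesis go back to
\citet{chernoff}. Lemma~\ref{lem:one} and the final change of measure are
versions of calculations of Le Cam; compare Theorems~7.2 and~6.6 in \cite{vdv}.
Our contribution is to combine the two inequalities with the weight placed
inside the norm, so that one estimate covers all scales.

\paragraph*{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\|x-A\|:=\inf_{a\in A}\|x-a\|$ for
the distance to a set, and $\Dto$ for convergence in distribution. Throughout,
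$q:=2d$, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$ with respect to Lebesgue
measure. Unless another law is indicated, $\E$, $o_P$ and $O_P$ refer to
sampling from $P_{\theta_0}$.

\section{Background on the split likelihood ratio}\label{sec:background}

Consider distributions $P_\theta$, $\theta\in\Theta\subset\R^d$, with densities
$p_\theta$ relative to a measure $\mu$, and a null hypothesis
$\Theta_0\subset\Theta$. Fix $m_0\in(0,1)$ and put $m_1:=1-m_0$. An i.i.d.\
sample of size $n$ is divided into parts $D_0$ and $D_1$ of sizes
$n_0:=\lfloor m_0n\rfloor$ and $n_1:=n-n_0$. Let $\ell_k$ be the log-likelihood
function of $D_k$. Let $\widehat\theta_{n,0}$ be a measurable maximizer of
$\ell_0$ over $\Theta_0$, and $\widehat\theta_{n,1}$ one of $\ell_1$ over
$\Theta$. The SLRT of level $\alpha$ rejects when
\[
  \Lambda_n:=2\big(\ell_0(\widehat\theta_{n,1})-\ell_0(\widehat\theta_{n,0})\big)
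\]
exceeds $-2\log\alpha$. Where this expression is not a finite number,
$\Lambda_n$ may be given any value; the choice plays no role below.

\section{Asymptotic theory for the split likelihood ratio}\label{sec:theory}

Fix a point $\theta_0\in\Theta_0$ that is interior to $\Theta$, and a vector
$h\in\R^d$. The assumptions are those of \cite{sd}.
\begin{itemize}
\item[(A1)] There is a score function $s$, with finite and nonsingular
information matrix $I(\theta_0):=\E[ss^T]$, such that
\[
  \int\Big(\sqrt{p_{\theta_0+u}}-\sqrt{p_{\theta_0}}
     -\tfrac12u^Ts\sqrt{p_{\theta_0}}\Big)^2d\mu=o(\|u\|^2),\qquad u\to0 .
\]
Moreover, there is a function $L$ with $\E[L^2]<\infty$ such that
$|\log p_\theta(x)-\log p_{\theta'}(x)|\le L(x)\|\theta-\theta'\|$ for all
$\theta,\theta'$ near $\theta_0$.
\item[(A2)] Under $P_{\theta_0}$, both $\widehat\theta_{n,0}$ and
$\widehat\theta_{n,1}$ tend to $\theta_0$ in probability.
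\item[(A3)] The sets $H_n:=\sqrt n(\Theta_0-\theta_0)$ converge to a set $H_0$.
That is, each point of $H_0$ is a limit of points $h_n\in H_n$, and each
subsequential limit of such points lies in $H_0$.
\end{itemize}

\subsection{Limit distribution}

\begin{theorem}[Strieder and Drton]\label{thm:main}
Assume (A1)--(A3). If the sample is drawn from $P_{\theta_n}$ with
$\theta_n=\theta_0+h/\sqrt n$, then
\[
  \Lambda_n\Dto
  \big\|X+\sqrt{m_0}\,I(\theta_0)^{1/2}h-I(\theta_0)^{1/2}H_0\big\|^2
  -\Big\|X-\sqrt{\tfrac{m_0}{m_1}}\,Y\Big\|^2,
\]
where $X$ and $Y$ are independent $\mathcal N_d(0,\Id)$ vectors.
\end{theorem}

The reparametrization $\theta\mapsto I(\theta_0)^{1/2}(\theta-\theta_0)$
preserves (A1)--(A3) and $\Lambda_n$, and it multiplies $h$ and $H_0$ by
$I(\theta_0)^{1/2}$. In all proofs we therefore take $\theta_0=0$ and
$I(\theta_0)=\Id$. For i.i.d.\ observations $X_1,\dots,X_n$ from $P_0$, put
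\[
  a_\theta:=\log\frac{p_\theta}{p_0},\qquad
  Z_n(t):=\sum_{i=1}^n a_{t/\sqrt n}(X_i),\qquad
  G_n:=\frac1{\sqrt n}\sum_{i=1}^n s(X_i).
\]
The theorem follows from one expansion, which we prove in
Section~\ref{sec:expansion}.

\begin{proposition}[Weighted quadratic expansion]\label{prop:exp}
Under (A1), $\E[s]=0$. Moreover, for any random vectors $t_n\in\sqrt n\,\Theta$
with $t_n/\sqrt n=o_P(1)$, however they depend on the data,
\begin{equation}\label{eq:exp}
  2Z_n(t_n)=\|G_n\|^2-\|G_n-t_n\|^2+o_P(1)\,(1+\|t_n\|)^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_{n,k}$ and $G_{n,k}$ be the versions of $Z_n$ and $G_n$ formed from the
$n_k$ observations in $D_k$. Under $P_0$, the central limit theorem gives
$W_n:=(G_{n,0},G_{n,1})\Dto W:=(X,Y)$.

\smallskip
\emph{Step 1: the estimators.} Put $T_0:=\sqrt{n_0}\,\Theta_0=H_{n_0}$ and
$T_1:=\sqrt{n_1}\,\Theta$. Both sets contain $0$, and
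$\widehat t_k:=\sqrt{n_k}\,\widehat\theta_{n,k}$ maximizes $Z_{n,k}$ over $T_k$.
Let $t_k^*$ be the first point in a fixed dense sequence of $T_k$ with
$\|G_{n,k}-t_k^*\|^2\le\|G_{n,k}-T_k\|^2+1/n$. Since
$\|G_{n,k}-T_k\|\le\|G_{n,k}\|$, we have $t_k^*=O_P(1)$. By (A2), we may apply
\eqref{eq:exp} to both sides of $Z_{n,k}(\widehat t_k)\ge Z_{n,k}(t_k^*)$. This
gives the second inequality in
\[
  \|G_{n,k}-T_k\|^2\le\|G_{n,k}-\widehat t_k\|^2
  \le\|G_{n,k}-T_k\|^2+o_P(1)\,(1+\|\widehat t_k\|)^2 .
\]
The middle term is at least $\frac12\|\widehat t_k\|^2-\|G_{n,k}\|^2$. Hence
$\widehat t_k=O_P(1)$, and so
\begin{equation}\label{eq:proj}
  \|G_{n,k}-\widehat t_k\|^2=\|G_{n,k}-T_k\|^2+o_P(1),\qquad k=0,1 .
\end{equation}

\emph{Step 2: the statistic under $P_0$.} As $0$ is interior to $\Theta$, the
set $T_1$ contains $G_{n,1}$ with probability tending to one. Thus
$\widehat t_1=G_{n,1}+o_P(1)$. For $k=0$, note that $\|x-H_n\|\to\|x-H_0\|$ for
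each $x$. Indeed, the first half of (A3) bounds the upper limit. The second half
bounds the lower limit, because almost nearest points in $H_n\ni0$ form a
bounded sequence. Distance functions are $1$-Lipschitz, so the convergence is
uniform on bounded sets, and $\|G_{n,0}-T_0\|=\|G_{n,0}-H_0\|+o_P(1)$. Now
\eqref{eq:exp} and \eqref{eq:proj} yield
\begin{equation}\label{eq:null}
  \Lambda_n=2Z_{n,0}\Big(\sqrt{\tfrac{n_0}{n_1}}\,\widehat t_1\Big)
     -2Z_{n,0}(\widehat t_0)=F(W_n)+o_P(1),
\end{equation}
where $F(x,y):=\|x-H_0\|^2-\|x-\sqrt{m_0/m_1}\,y\|^2$.

\smallskip
\emph{Step 3: local alternatives.} Put $\eta:=(\sqrt{m_0}\,h,\sqrt{m_1}\,h)$. By
\eqref{eq:exp}, the log-likelihood ratio of $\theta_n$ against $0$ for the whole
sample is
\[
  V_n:=\sum_{k=0}^1Z_{n,k}\Big(\sqrt{\tfrac{n_k}{n}}\,h\Big)
      =\eta^TW_n-\tfrac12\|\eta\|^2+o_P(1).
\]
Let $\varphi:\R\to[0,1]$ be continuous. Restricting the integral to samples with
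positive likelihood under $P_0$ shows that
$\E_{\theta_n}[\varphi(\Lambda_n)]\ge\E[\varphi(\Lambda_n)e^{V_n}]$. Fatou's
lemma for convergence in distribution and the form of the normal density then
give
\[
  \liminf_{n\to\infty}\E_{\theta_n}[\varphi(\Lambda_n)]
  \ge\E\big[\varphi(F(W))\,e^{\eta^TW-\|\eta\|^2/2}\big]
  =\E\big[\varphi(F(W+\eta))\big].
\]
The same bound for $1-\varphi$ proves that $\Lambda_n\Dto F(W+\eta)$ under
$P_{\theta_n}$. In the second term of $F(W+\eta)$ the two shifts cancel, which
leaves $\|X+\sqrt{m_0}\,h-H_0\|^2-\|X-\sqrt{m_0/m_1}\,Y\|^2$.
\end{proof}

\subsection{Quadratic expansion}\label{sec:expansion}

Let $B\subset\Theta$ be a closed ball around $0$ on which the Lipschitz bound
holds. We discard the $P_0$-null set where $p_0=0$ or $L=\infty$. Then
$|a_\theta|\le L\|\theta\|<\infty$ for $\theta\in B$. We first consider a single
observation.

\begin{lemma}\label{lem:one}
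Under (A1), $\E[s]=0$ and, as $\theta\to0$,
\[
  \E[(a_\theta-\theta^Ts)^2]=o(\|\theta\|^2),\qquad
  \E[a_\theta]=-\tfrac12\|\theta\|^2+o(\|\theta\|^2).
\]
\end{lemma}

\begin{proof}
Put $b_\theta:=2(e^{a_\theta/2}-1)=2(\sqrt{p_\theta/p_0}-1)$. By (A1),
\[
  \E[(b_\theta-\theta^Ts)^2]=o(\|\theta\|^2),\qquad
  \E[b_\theta]=-\int(\sqrt{p_\theta}-\sqrt{p_0})^2d\mu
   =-\tfrac14\|\theta\|^2+o(\|\theta\|^2).
\]
Together these force $\E[s]=0$. Since $b_\theta-a_\theta=O(\|\theta\|^2)$
pointwise, $(a_\theta-\theta^Ts)/\|\theta\|$ tends to zero in probability. It is
dominated by $L+\|s\|$, so it also tends to zero in $L^2(P_0)$.

Next, for $a\in\R$ and $b=2(e^{a/2}-1)$, the number $b-a$ lies between $a^2/4$
and $b^2/4$. Indeed, the three functions vanish at $a=0$, and their derivatives
satisfy $a/2\le e^{a/2}-1\le e^{a/2}(e^{a/2}-1)$. Both $a_\theta^2$ and
$b_\theta^2$ equal $(\theta^Ts)^2$ up to an error that is $o(\|\theta\|^2)$ in
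$L^1(P_0)$. Hence $\E[b_\theta-a_\theta]=\frac14\|\theta\|^2+o(\|\theta\|^2)$,
and the last claim follows.
\end{proof}

For a jointly measurable function $g(t,x)$, write
$\G_ng(t):=n^{-1/2}\sum_{i=1}^n\big(g(t,X_i)-\E[g(t,X_1)]\big)$. The next lemma
records the two classical inequalities, with proofs. For $d=1$, the second is
just the additivity of variances.

\begin{lemma}[Inequalities of Morrey and Nemirovski]\label{lem:two}
Let $q=2d$.
\begin{enumerate}
\item[(a)] If $f:\R^d\to\R$ is Lipschitz and $\varepsilon>0$, then
$\sup|f|\le\varepsilon^{-1/2}\|f\|_q
  +2\varepsilon^{1/2}\sum_{j=1}^d\|\partial_jf\|_q$.
\item[(b)] If $\E\|g(\cdot,X_1)\|_q^2<\infty$, then
$\E\|\G_ng\|_q^2\le4q\,\E\|g(\cdot,X_1)\|_q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $t$ and let $U$ be uniform on $[0,1]^d$. Lipschitz functions are
differentiable almost everywhere, so almost surely
\[
  f(t)=f(t+\varepsilon U)-\int_0^\varepsilon U^T\nabla f(t+vU)\,dv .
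\]
Take expectations, and use that
$\E|y(t+vU)|\le(v^{-d}\int|y|^q)^{1/q}=v^{-1/2}\|y\|_q$ for all $y\in L^q$ and
$v>0$.

(b) For $y,z\in L^q$, put $\phi(v):=\|y+vz\|_q^2$. Then $\phi=\psi^{1/d}$ with
the polynomial $\psi(v):=\int(y+vz)^q$. If $\psi$ has no real zero, the
concavity of the root and H\"older's inequality give
\[
  \phi''\le\tfrac1d\psi^{1/d-1}\psi''
  =2(q-1)\,\psi^{1/d-1}\int(y+vz)^{q-2}z^2\le2(q-1)\|z\|_q^2 .
\]
If $\psi(v_0)=0$, then $\phi(v)=(v-v_0)^2\|z\|_q^2$ and the same bound holds.
Hence
\[
  \|y+z\|_q^2\le\|y\|_q^2+\phi'(0)+(q-1)\|z\|_q^2 .
\]
Here $\phi'(0)=2\|y\|_q^{2-q}\int y^{q-1}z$, read as $0$ if $y=0$, is linear in
$z$ and at most $2\|y\|_q\|z\|_q$ in absolute value. Let $y$ be a partial sum of
the independent centered terms of $\G_ng$, and let $z$ be the next term. Then
$\E[\phi'(0)]=0$, and induction gives
\[
  \E\|\G_ng\|_q^2\le(q-1)\,\E\big\|g(\cdot,X_1)-\E[g(\cdot,X_1)]\big\|_q^2
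  \le4q\,\E\|g(\cdot,X_1)\|_q^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Put $r_\theta:=a_\theta-\theta^Ts$ for $\theta\in B$, and extend it to
$\theta\in\R^d$ by composing with the nearest point projection onto $B$. Then
$r_0=0$, and $\theta\mapsto r_\theta(x)$ is Lipschitz with the square integrable
constant $M(x):=1+L(x)+\|s(x)\|$. Define
\[
  w(t):=\frac1{1+\|t\|},\qquad
  f_n(t,x):=w(t)^2\sqrt n\;r_{t/\sqrt n}(x),\qquad S_n:=\G_nf_n .
\]
Note that $w\in L^q$, because $q>d$. By the product rule, for almost all $t$,
\begin{equation}\label{eq:dom}
  |f_n|\le M\|t\|w^2\le Mw,\qquad
  \|\nabla_tf_n\|\le Mw^2+2M\|t\|w^3\le3Mw .
\end{equation}
In particular, $f_n(\cdot,x)$ is $3M(x)$-Lipschitz. So $S_n$ is Lipschitz, and
Fubini's theorem and dominated convergence give
$\partial_jS_n=\G_n\partial_jf_n$ almost everywhere. By Lemma~\ref{lem:two}(b),
$\E\|\partial_jS_n\|_q^2$ is bounded in $n$.

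For fixed $t$, Lemma~\ref{lem:one} shows that $f_n(t,X_1)\to0$ in probability.
Since $|f_n/M|\le w$, dominated convergence gives
$\E\|f_n/M\|_q^q=\int\E|f_n/M|^q\,dt\to0$, where $f_n$ and $M$ are evaluated at
$x=X_1$. Thus $\|f_n\|_q\to0$ in probability. As $\|f_n\|_q\le M\|w\|_q$, also
$\E\|f_n\|_q^2\to0$, and Lemma~\ref{lem:two}(b) gives $\E\|S_n\|_q^2\to0$. Apply
Lemma~\ref{lem:two}(a) to $S_n$, and let first $n\to\infty$ and then
$\varepsilon\to0$. We obtain
\begin{equation}\label{eq:sup}
  \E\Big[\sup_{t\in\R^d}|S_n(t)|\Big]\longrightarrow0 .
\end{equation}

Finally, since $\E[s]=0$, the definition of $S_n$ says that
\[
  Z_n(t)=t^TG_n+n\,\E[a_{t/\sqrt n}]+(1+\|t\|)^2S_n(t)
  \qquad\text{whenever }t/\sqrt n\in B .
\]
With probability tending to one we may substitute $t=t_n$. The middle term then
equals $-\frac12\|t_n\|^2+o_P(1)\|t_n\|^2$ by Lemma~\ref{lem:one}, and
$S_n(t_n)=o_P(1)$ by \eqref{eq:sup}. This proves \eqref{eq:exp}.
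\end{proof}

\section{Extension to the cross-fit statistic}\label{sec:cross}

Let $\Lambda_n^{swap}$ be the statistic obtained by exchanging $D_0$ and $D_1$.
The limit of $\Lambda_n+\Lambda_n^{swap}$, stated in \cite{sd}, follows from the
joint convergence below.

\begin{corollary}
Assume (A1)--(A3), with (A2) holding also for the two estimators in
$\Lambda_n^{swap}$. Under $P_{\theta_n}$, the pair
$(\Lambda_n,\Lambda_n^{swap})$ converges in distribution. The first coordinate
of the limit is the expression in Theorem~\ref{thm:main}. The second is the same
expression with $(X,m_0)$ and $(Y,m_1)$ exchanged.
\end{corollary}

\begin{proof}
Steps 1 and 2 apply to both statistics. They give \eqref{eq:null} for the pair,
with the same $W_n$ and a continuous map $F$ into $\R^2$. Step 3 applies without
change to continuous functions $\varphi:\R^2\to[0,1]$.
\end{proof}

\section{Conclusion}

The limit law of the split likelihood ratio follows, in its original generality,
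from the single bound \eqref{eq:sup}. This bound replaces the separate theorems
on uniform local asymptotic normality, rates of convergence and asymptotic
linearity, and it treats the constrained and the unconstrained estimator alike.
Its proof needs no entropy, chaining, truncation, exponential inequality or
peeling. Apart from standard facts on integration and convergence in
distribution, the only results used without proof are the central limit theorem
in $\R^d$ and Rademacher's theorem that Lipschitz functions are differentiable
almost everywhere.

\end{document}
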